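\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\key}{\operatorname{key}}
\newcommand{\Expand}{\textnormal{\textsc{Expand}}}
\newcommand{\Narrow}{\textnormal{\textsc{Narrow}}}
\newcommand{\Split}{\textnormal{\textsc{Split}}}

\title{Explorable Heap Selection in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study explorable heap selection, a model of branch-and-bound search due to Karp, Saks and Wigderson (1986). An agent walks on an infinite binary heap, learns a key only by visiting it, and must find the $n$th smallest key with few moves. Borst, Dadush, Huiberts and Kashaev gave an algorithm with $O(n\log^3 n)$ expected moves, proved that $\Omega(n\log n/\log\sigma)$ moves are needed with $\sigma$ words of memory, and asked whether a superlinear lower bound holds when memory is unrestricted. We give a Las Vegas algorithm that makes $O(n\log n/\log\sigma)$ expected moves with $O(\sigma)$ words, for every $\log n\le\sigma\le n$. This matches their lower bound throughout the range. It also answers their question in the negative, since $O(n)$ expected moves suffice with $n^{\varepsilon}$ words. The main step is to find a key of rank between $n$ and $6n$ with $O(n)$ expected moves and only $O(\log n)$ words.
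\end{abstract}

\section{Introduction}

A search procedure may know which possibility looks best and still have to pay to reach it. A robot must walk there, and a branch-and-bound solver must undo and redo the branching decisions in between. Depth-first search keeps this cost low and needs almost no memory, but it can spend arbitrarily long in a useless part of the search tree. Best-first search expands only useful nodes, but it stores the whole frontier and may jump back and forth across it.

Karp, Saks and Wigderson~\cite{KSW86} isolated this tension in a problem now called \emph{explorable heap selection}. The vertices of an infinite rooted binary tree carry distinct keys, which increase along every path from the root. An agent starts at the root. In one move it goes to the parent, the left child or the right child of its current vertex and reads the key there. Its goal is to output the $n$th smallest key. Given the answer, a depth-first search verifies it in $O(n)$ moves, and $\Omega(n)$ moves are necessary. Best-first search can take $\Theta(n^2)$ moves, for instance when the small keys alternate between two long paths.

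The algorithms of~\cite{KSW86} make $n\cdot2^{O(\sqrt{\log n})}$ moves. Borst, Dadush, Huiberts and Kashaev~\cite{BDHK24} improved this to $O(n\log^3n)$ expected moves with $O(\log n)$ words of memory. To our knowledge, no better bound was known even with unlimited memory. They also showed that $\sigma$ words force $\Omega(n\log n/\log\sigma)$ moves, and they posed as an open problem whether a superlinear lower bound holds without any memory restriction. We close the gap for every $\sigma\ge\log n$, and in doing so show that no such lower bound holds for randomized algorithms.

\paragraph{Moves and memory.} We use the model of~\cite{BDHK24}. The heap is fixed before the algorithm makes its random choices, and the cost is the expected number of moves. A word stores one key or one integer of $O(\log n)$ bits, and the agent's position takes no memory. Our algorithms only copy and compare keys. They are Las Vegas: they terminate with probability one and are always correct. The \emph{rank} of a key $\theta$ is the number of keys that are at most $\theta$.

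\subsection{Our Results and Techniques}

Our first result is that a key of roughly the right rank can be found at the cost of a constant number of depth-first searches, with very little memory.

\begin{theorem}[Approximate Selection]\label{thm:approx}
There is a Las Vegas algorithm that finds a key of rank between $n$ and $6n$ with $O(n)$ expected moves and $O(\log n)$ words.
\end{theorem}

The starting point is the \emph{skeleton} method that Cosson, Huang, Mitzenmacher and Vakilian~\cite{CHMV26} developed for collective tree exploration with predictions. They grow nested subtrees, each defined by a threshold on labels that are monotone along paths from the root. They view the unexplored subtrees as jobs hanging from the Euler tour of the current skeleton, cut the tour into equal intervals, and dispose of small jobs with capped depth-first probes. We use heap keys in place of their predicted subtree sizes, and we make the tour intervals the subproblems of a recursion. We also follow the principle behind their biased rounding, whose error does not build up with depth because it is preserved along a dominant branch and contracted along every other. Our recursion has two corresponding cases.

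If the next keys are spread over several intervals, we recurse in a random one. As Borst et al.\ observed, the threshold found in one part of the heap also yields keys in the other parts by plain depth-first search. We arrange for these to be a constant fraction of all keys gained, so that the recursive work shrinks geometrically.

If the next keys are concentrated in one interval, we move into it and remember a threshold up to which the rest of the tour holds few keys. The danger is the walk back when that threshold is reached. Such returns could occur at $\log n$ different scales and cost $\Theta(n)$ at each. The main new step is to enter an interval only when the part left behind contains a \emph{reserve} of keys below the previous threshold. We show that, unless such a reserve can be guaranteed, depth-first search alone doubles the current piece of the skeleton. A long return then collects the reserves on its way, and they pay for it.

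Our second result determines the complexity of exact selection.

\begin{theorem}[Exact Selection]\label{thm:exact}
For every $\log n\le\sigma\le n$, there is a Las Vegas algorithm that finds the $n$th smallest key with $O(n\log n/\log\sigma)$ expected moves and $O(\sigma)$ words. The number of moves is optimal up to a constant factor.
\end{theorem}

The upper bound follows from Theorem~\ref{thm:approx} by standard multipass selection, and the lower bound is that of~\cite{BDHK24}. In particular, the optimal cost is $\Theta(n\log n/\log\log n)$ with $\Theta(\log n)$ words, and $\Theta(n)$ with $n^\varepsilon$ words for any fixed $\varepsilon>0$. The original application to branch-and-bound needs only approximate selection, so there we get linear cost and logarithmic memory together (Corollary~\ref{cor:bb}). Table~\ref{tab:bounds} compares the bounds. The constants in our analysis are absolute but extremely large.

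\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Source}&\textbf{Result}&\textbf{Moves}&\textbf{Words}\\
\midrule
\cite{KSW86}&exact, deterministic&$n\cdot2^{O(\sqrt{\log n})}$&$O(\log^{2.5}n)$\\
\cite{KSW86}&exact, randomized&$n\cdot2^{O(\sqrt{\log n})}$&$O(\sqrt{\log n})$\\
\cite{BDHK24}&exact, randomized&$O(n\log^3n)$&$O(\log n)$\\
\cite{BDHK24}&exact, lower bound&$\Omega(n\log n/\log\sigma)$&$\sigma$\\
\addlinespace
Theorem~\ref{thm:approx}&approximate, randomized&$O(n)$&$O(\log n)$\\
Theorem~\ref{thm:exact}&exact, randomized&$O(n\log n/\log\sigma)$&$O(\sigma)$, $\log n\le\sigma\le n$\\
\bottomrule
\end{tabular}
\caption{Bounds for explorable heap selection.}\label{tab:bounds}
\end{table}

\subsection{Related Work}

The closest works are \cite{KSW86} and \cite{BDHK24}. Both extend a known subtree by recursing below its frontier vertices and testing the resulting thresholds with capped searches. In~\cite{BDHK24} the frontier vertex is chosen at random, and the recursive calls are charged to the keys gained. We keep both ideas. Their recursion has $O(\log n)$ levels of equal cost, whereas the costs of our levels decay geometrically.

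When the agent may jump to any known vertex for free, Frederickson~\cite{Fre93} showed that $O(n)$ time and memory suffice; see~\cite{KKZZ19} for a simpler algorithm. These algorithms do not control the distance between consecutive visits. Pietracaprina, Pucci, Silvestri and Vandin~\cite{PPSV15} adapted~\cite{KSW86} to parallel branch-and-bound in small space.

Collective tree exploration~\cite{FGKP06} also charges for travel in an unknown tree. There the tree is finite and a team must visit all of it. Recent results include a polylogarithmic competitive ratio~\cite{CM26} and the prediction-based guarantees of~\cite{CHMV26}. In our setting the subtree to be visited is defined by a threshold that the agent has to discover.

We use three further standard tools: selection by sampling and repeated passes~\cite{FR75,MP80}, the walk to a tree separator along heavier children, and a rule for thinning a stack in the style of exponential and smooth histograms~\cite{DGIM02,BO07}.

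\section{Preliminaries}

Let $T$ be the heap, $r$ its root, and $T_v$ the subtree rooted at $v$. Logarithms are in base two. A \emph{threshold} is a key or $\infty$. The \emph{$\theta$-skeleton} $\mathcal S_\theta$ is the subtree of vertices with key at most $\theta$. A \emph{frontier vertex} of $\mathcal S_\theta$ is a vertex outside it whose parent lies in it.

\paragraph{Corners.} Give every vertex $v$ three \emph{corners} $v^-,v^0,v^+$, each with the key of $v$. Order all corners as in a depth-first traversal: first $v^-$, then the corners of the left subtree of $v$, then $v^0$, then the corners of the right subtree, then $v^+$. A corner is stored as its key and its type. The corners of key at most $\theta$ trace the Euler tour of $\mathcal S_\theta$. They have two immediate properties.
\begin{enumerate}[label=(T\arabic*),itemsep=2pt]
\item\label{t:next} From one of them, the agent can reach the next or the previous one with $O(1)$ moves and $O(1)$ words. It belongs to the same vertex, to a child, or to the parent.
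\item\label{t:gap} Strictly between two consecutive ones there are either no corners, or exactly the corners of $T_w$ for one frontier vertex $w$ of $\mathcal S_\theta$.
\end{enumerate}

\paragraph{Regions and probes.} For a set $I$ of corners, let $N_I(\theta)$ be the number of its corners with key at most $\theta$; this may be infinite. A \emph{region at $L$} is a nonempty half-open interval $I=[p,q)$ of corners whose two ends have keys at most $L$ and whose \emph{size} $N_I(L)$ is finite. Cutting $I$ just before some of its corners of key at most $L$ partitions it into regions at $L$. By~\ref{t:gap}, the corners of $I$ with key above $L$ make up whole frontier subtrees, so $I$ is infinite if it has any such corner. When $L$ is understood, the \emph{gain} of a threshold $\theta\ge L$ in $I$ is
\[
\Delta_I(\theta):=N_I(\theta)-N_I(L).
\]

By~\ref{t:next}, the agent can \emph{scan} the corners of $I$ with key at most $\theta$ from either end, using $O(1)$ moves per corner. A \emph{probe with cap $b$} stops the scan after $b$ corners and retraces it. It computes $\min\{N_I(\theta),b\}$ with $O(1+\min\{N_I(\theta),b\})$ moves and $O(1)$ words. Subtrees can be probed in the same way. Whenever an algorithm compares a count with a number, it uses a probe capped just above that number.

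\begin{lemma}[Trimming]\label{lem:trim}
Let $I$ be a region at $L$, let $y\ge1$ be an integer, and let $\theta'$ be a key with $y\le\Delta_I(\theta')<\infty$. A key $\theta$ with $y\le\Delta_I(\theta)\le6y$ can be found with $O(N_I(\theta'))$ expected moves and $O(1)$ words.
\end{lemma}
\begin{proof}
Let $V$ be the set of vertices with corners in $I$ and keys in $(L,\theta']$. Each contributes three corners, so $k:=\lceil y/3\rceil\le|V|$, and it suffices to find a key with between $k$ and $2k$ keys of $V$ at or below it. If $|V|\le2k$, take $\theta'$. Otherwise, mark each vertex of $V$ with probability $1/(2k)$ during a scan, keep the least marked key, and test it with a second scan. The test succeeds with probability
\[
\Big(1-\frac1{2k}\Big)^{k-1}\Big(1-\Big(1-\frac1{2k}\Big)^{k+1}\Big)\ge\frac12\big(1-e^{-1/2}\big)>\frac16 .
\]
Repeat until it does.
\end{proof}

\section{Approximate Selection}\label{sec:approx}

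In this section we prove Theorem~\ref{thm:approx} through a more general statement about regions. Fix the constants
\[
H=4^{512},\qquad M=H^2,\qquad Q=H^3,\qquad \beta=\frac1{4H},\qquad \eta=\frac6{H^2}.
\]

\begin{proposition}[Expanding a region]\label{prop:main}
There are an absolute constant $c$ and a Las Vegas procedure $\Expand(I,L,y)$ with the following guarantee. Let $L$ be a key, let $I$ be an infinite region at $L$ of size $s_0$, and let the \emph{target} $y$ be a positive integer. The procedure starts and ends at the left end of $I$ and returns a key $\theta$ with $y\le\Delta_I(\theta)\le6y$. It uses $O(\log(s_0+y))$ words, and its expected number of moves is at most $c\,(y+\eta s_0)$.
\end{proposition}

The proof is by induction on $s_0+y$. The constant $c$ is chosen at the end. Until then, $O(\cdot)$ may depend on $H$ but not on $c$.

Section~\ref{sec:split} shows how to cut a region so that every piece leaves a reserve outside it. Section~\ref{sec:narrow} gives the only recursive step, which singles out one piece. Section~\ref{sec:stack} combines the two into \Expand, and Section~\ref{sec:cost} bounds the cost.

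\subsection{Splitting a region}\label{sec:split}

The first subroutine, $\Split(I,L,W)$, is deterministic. It may raise the threshold $L$, but it increases the size of the region by at most a constant factor.

\begin{lemma}[Splitting]\label{lem:split}
Let $I$ be a region at $L$ of size $s$, and let $W\ge L$ satisfy $N_I(W)>16s$. With $O(s)$ moves and $O(1)$ words, one can find a key $L'\in[L,W]$ and a set $Z$ of at most three corners of $I$, all of key at most $L'$, such that:
\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $N_I(L')\le12s$;
\item if $I$ is cut just before each corner of $Z$, then every piece $J$ satisfies $N_{I\setminus J}(W)\ge4s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $B=4s$. Call a corner of $I$ \emph{low} if its key is at most $W$, and \emph{old} if its key is at most $L$. There are more than $4B$ low corners. Let $\alpha$ be the $B$th low corner from the left and $\alpha'$ the $B$th from the right, so that $\alpha<\alpha'$. Two capped scans count the old corners up to $\alpha$ and after $\alpha'$. This tells us whether some old corner lies in $(\alpha,\alpha']$, and if so, its index among the old corners. In that case, let $Z$ consist of this corner and let $L'=L$. Both pieces contain at least $B$ low corners, and we are done.

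Otherwise, by~\ref{t:gap}, the interval $(\alpha,\alpha']$ lies within the corners of one frontier subtree $T_w$. The vertex $w$ follows the last old corner counted from the left. Write $o(w)$ for the number of low corners outside $T_w$. Initially $o(w)\le2B-1$. While $o(w)<B$ and one child subtree of $w$ has fewer than $B$ low corners, replace $w$ by the other child. After such a step, $o(w)\le(B-1)+3+(B-1)$. Thus $o(w)\le2B+1$ throughout, so $T_w$ always has at least $2B$ low corners and $\key(w)\le W$. Each step increases $o(w)$ by three plus the number of low corners in the rejected subtree, so the walk stops.

To perform a step, probe both child subtrees with caps $1,2,4,\ldots$, up to $B$, until one of the counts falls below the cap. A step then costs a constant times the increase in $o(w)$, and the final test costs $O(B)$. The total is $O(s)$ moves.

For the final $w$, let $L'=\key(w)$ and $Z=\{w^-,w^0,w^+\}$. A corner of $I$ with key at most $L'$ is low, and it either belongs to $w$ or lies outside $T_w$. Hence $N_I(L')\le2B+4\le12s$. The two outer pieces miss all corners of $T_w$ except possibly $w^+$, so they miss at least $B$ low corners. If $o(w)\ge B$, the two inner pieces miss the low corners outside $T_w$. If not, both child subtrees have at least $B$ low corners, and each inner piece misses one of these subtrees.
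\end{proof}

\subsection{Narrowing to one part}\label{sec:narrow}

\paragraph{Overview.} We are given a region of size $s$, cut into a constant number of \emph{parts}. We want a threshold $U$ that gains $\Omega(s)$ corners, of which at most $s/2$ lie outside a single part. Algorithm~\ref{alg:narrow} maintains a set $A$ of active parts. Its first phase reduces their number to $512$ using calls with very small targets. Its second phase eliminates them one at a time using geometrically increasing targets, so that the last call outweighs all earlier ones. As long as two parts are active, a random part has an even chance of producing a threshold that gains at least twice its target. This is the source of the factor $1-\beta$ in Lemma~\ref{lem:narrow}.

\begin{algorithm}[ht]
\caption{$\Narrow(I,L,W)$, where $I$ has size $s$ and is cut into parts}\label{alg:narrow}
\begin{algorithmic}[1]
\State $x\gets\lfloor s/Q\rfloor$,\quad $U\gets W$,\quad $A\gets\{\text{parts }J:\Delta_J(W)>0\}$
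\While{$|A|>512$}\Comment{Phase 1}
  \State $b\gets\lceil4x/|A|\rceil$, and pick $J\in A$ uniformly at random
  \State $U'\gets\min\{U,\Expand(J,L,b)\}$,\quad $A'\gets\{J'\in A:\Delta_{J'}(U')>6b\}$
  \If{$\Delta_I(U')\ge x$ and $|A'|\le3|A|/4$}
     \State $U\gets U'$,\quad $A\gets A'$\Comment{The attempt is accepted}
  \EndIf
\EndWhile
\State $z\gets x$
\While{$|A|\ge2$ and $\Delta_I(U)\ge2z$}\Comment{Phase 2}
  \State Pick $J\in A$ uniformly at random
  \State $U\gets\min\{U,\Expand(J,L,z)\}$,\quad $A\gets A\setminus\{J\}$,\quad $z\gets4z$
\EndWhile
\State \Return $(J,U)$, where $J$ is the member of $A$ if $|A|=1$, and any part otherwise
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Narrowing]\label{lem:narrow}
Let $I$ be a region at $L$ of size $s\ge QM$, partitioned into at most $2M$ regions at $L$, each of size at most $2s/M$. Let $N_I(W)\ge2s$ and $x=\lfloor s/Q\rfloor$. Every recursive call of Algorithm~\ref{alg:narrow} has size plus target at most $s/4$. If Proposition~\ref{prop:main} holds for such calls, then the algorithm returns a part $J$ and a threshold $U\in(L,W]$ such that:
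\begin{enumerate}[label=(\roman*),itemsep=2pt]
\item $\Delta_I(U)\ge x$ and $\Delta_I(U)-\Delta_J(U)\le s/2$;
\item the expected number of moves in recursive calls is at most $(1-\beta)\,c\,\E[\varphi(U)]$, where $\varphi(\theta):=\min\{\Delta_I(\theta),Hx\}$;
\item apart from these calls, it uses $O(s)$ expected moves and $O(1)$ words.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $x\ge M$ and $x\ge s/(2Q)$. In Phase~1, with $k=|A|\le2M$, the target satisfies $b\le8x/k\le x$. Phase~2 makes at most $511$ calls, so $2z\le Hx$ throughout. Every call therefore has size plus target at most $2s/M+Hx\le s/4$. Active parts have corners above $L$, so they are infinite and the calls are valid.

The heap is fixed and each call uses fresh random bits. We may therefore analyze a random call with target $b$ as follows. Run the call independently on every active part, sort the parts by the returned thresholds, and then choose a uniformly random position $i\in\{1,\ldots,|A|\}$. Let $\theta$ be the threshold in position $i$. Each of the first $i$ parts gains at least $b$ at $\theta$, and each part from position $i$ onward gains at most $6b$. Thus
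\begin{equation}\label{eq:position}
\Delta_I(\theta)\ge ib,\qquad\text{and fewer than $i$ active parts gain more than $6b$ at $\theta$.}
\end{equation}
Initially $\Delta_I(U)\ge s\ge x$. Phase~1 preserves $\Delta_I(U)\ge x$ by its acceptance test, and Phase~2 preserves it by~\eqref{eq:position}.

\emph{Phase 1.} By~\eqref{eq:position}, an attempt is accepted whenever $k/4\le i\le3k/4+1$. This has probability at least $1/2$. There are at most $3\log(2M)<2^{13}$ accepted attempts, and each takes at most two attempts in expectation. The values of $k$ at accepted attempts exceed $512$ and decrease by a factor of at least $4/3$, so their reciprocals sum to at most $4/512$. The expected sum of the targets in Phase~1 is thus at most $2\cdot8x\cdot4/512=x/8$. The parts removed by one accepted attempt gain at most $6bk\le48x$ in total, and this remains true as $U$ decreases.

\emph{Phase 2.} Suppose that a call with target $z$ is about to be made. Define its \emph{surplus} as $\varphi$ of the final threshold, minus the targets of this call and all later calls. We claim that the conditional expectation of the surplus is at least $z/2$, and argue by induction on $|A|$. Fix the returned thresholds and the position $i$.
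\begin{itemize}[itemsep=2pt]
\item If another call follows, the expected surplus is at least $4z/2-z=z$ by induction.
\item If not, the final threshold is $\min\{U,\theta\}$. By the loop condition and~\eqref{eq:position}, it gains at least $\min\{2z,iz\}$. Since $2z\le Hx$, the surplus is at least $z$ when $i\ge2$, and at least $0$ when $i=1$.
\end{itemize}
As $|A|\ge2$, we have $i\ge2$ with probability at least $1/2$, which proves the claim. If Phase~2 makes no call, then $\varphi(U)\ge x$. In either case, the expected sum of its targets is at most $\E[\varphi(U)]-x/2$, where $U$ now denotes the final threshold.

\emph{Conclusion.} The parts removed in Phase~2 gain at most $6x\sum_{j=0}^{510}4^j\le Hx/2$ at $U$. Those removed in Phase~1 gain at most $48\cdot2^{13}x\le Hx/2$, and parts that were never active gain nothing. If Phase~2 ends with $|A|\le1$, the parts other than $J$ therefore gain at most $Hx\le s/2$. Otherwise it ends with $\Delta_I(U)<2z\le s/2$. This proves~(i).

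The expected number of calls is less than $2^{15}$. For each of them, the term $\eta s_0$ of Proposition~\ref{prop:main} is at most $2\eta s/M\le24x/H$. These terms sum to at most $x/8$ in expectation. The calls thus make at most
\[
c\Big(\E[\varphi(U)]-\frac x2+\frac x8+\frac x8\Big)=c\Big(\E[\varphi(U)]-\frac x4\Big)\le(1-\beta)\,c\,\E[\varphi(U)]
\]
expected moves, where we used $\varphi\le Hx$. This is~(ii). Finally, there are $O(1)$ parts and $O(1)$ expected loop iterations, and every scan or probe costs $O(s)$ moves. This gives~(iii).
\end{proof}

\subsection{A stack of regions with reserves}\label{sec:stack}

\paragraph{Overview.} The procedure \Expand\ keeps a current threshold $L$ and a stack of entries $(I_i,W_i,t_i)$ for $i=0,\ldots,h$. The regions $I_0\supset I_1\supset\cdots\supset I_h$ are nested, and the agent works in the top one. The \emph{bound} $W_i$ is a threshold up to which little happens outside $I_i$. The integer $t_i$ is the number of corners credited to the outside of $I_i$. Progress is measured by a \emph{clock} $t$, and each entry has an \emph{age} $a_i$:
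\[
t:=t_h+N_{I_h}(L),\qquad a_i:=t-t_i .
\]
These values are updated whenever $L$ or the stack changes. The age $a_h$ is the size of the top region, which we call the \emph{top size}.

Each iteration of Algorithm~\ref{alg:expand} first \emph{prunes} the stack by deleting middle entries that are too close in age to their neighbors. If few corners remain below the top bound, it then raises $L$ to that bound and \emph{pops} the entry. Otherwise it either raises $L$ within the top region or \emph{pushes} one part of that region. We call an iteration an \emph{advance} if it neither pops nor pushes.

\begin{algorithm}[ht]
\caption{$\Expand(I,L,y)$, where $I$ has size $s_0$}\label{alg:expand}
\begin{algorithmic}[1]
\State $L_0\gets L$, and start with the single entry $(I_0,W_0,t_0)=(I,\infty,0)$
\While{$t<s_0+y$}
  \While{$a_{i-1}\le2a_{i+1}$ for some $0<i<h$}
     \State Delete entry $i$ and renumber\Comment{Prune}
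  \EndWhile
  \State $s\gets N_{I_h}(L)$
  \If{$N_{I_h}(W_h)\le16s$}
     \State $L\gets W_h$, and delete entry $h$\Comment{Pop}
  \ElsIf{$s<QM$}
     \State $L\gets$ the least key above $L$ in $I_h$\label{line:small}
  \Else
     \State $(L,Z)\gets\Split(I_h,L,W_h)$,\quad $s'\gets N_{I_h}(L)$
     \If{$s'<2s$ and $t<s_0+y$}
        \State Cut $I_h$ at $Z$ and at every $\lceil s'/M\rceil$th corner of key at most $L$
        \State $(J,U)\gets\Narrow(I_h,L,W_h)$ with these parts
        \If{$N_{I_h}(U)\le3s'$}
           \State $L\gets U$
        \Else
           \State Add the entry $(J,U,t-N_J(L))$ on top of the stack\Comment{Push}
        \EndIf
     \EndIf
  \EndIf
\EndWhile
\State \Return the key given by Lemma~\ref{lem:trim} for the region $I$ at $L_0$, target $y$, and $\theta'=L$
\end{algorithmic}
\end{algorithm}

The call to \Narrow\ meets the conditions of Lemma~\ref{lem:narrow}. Indeed, $s'\ge QM$ and $N_{I_h}(W_h)>16s>2s'$, and there are at most $M+3$ parts, each of size at most $\lceil s'/M\rceil\le2s'/M$. Since $s'\le t<s_0+y$, the induction hypothesis covers its recursive calls.

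For $1\le i\le h$, define the \emph{block} $D_i$, its \emph{credit} $d_i$, and the \emph{capacity} $\kappa_i$ by
\[
D_i:=I_{i-1}\setminus I_i,\qquad d_i:=t_i-t_{i-1},\qquad \kappa_i:=N_{I_i}(W_i).
\]
The capacity of an entry never changes, and it may be infinite.

\begin{lemma}[Stack invariants]\label{lem:inv}
The values $L$ and $t$ never decrease, all $I_i$ are infinite regions at $L$, and $L\le W_h\le\cdots\le W_0$. For $1\le i\le h$,
\begin{enumerate}[label=(\alph*),itemsep=2pt]
\item $N_{D_i}(L)\ge d_i$ and $N_{D_i}(W_i)\le2d_i$;
\item $N_{D_i}(W_{i-1})\ge2d_i$ \textnormal{(the reserve)};
\item $1\le d_i\le\kappa_i$.
\end{enumerate}
Moreover, an iteration multiplies the top size, and hence the clock, by at most $48$. Pops and advances do not decrease the top size, and a push divides $s'$ by at least $4$.
\end{lemma}
\begin{proof}
Everything holds initially. Note that $a_i=a_h+\sum_{j>i}d_j$, so summing~(a) over the blocks inside $I_i$ gives
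\begin{equation}\label{eq:age}
a_i\le N_{I_i}(L)\le2a_i,\qquad\text{and hence}\qquad a_i\le\kappa_i\quad(i\ge1).
\end{equation}
We check each operation in turn.

\emph{Prune.} Deleting entry $i$ gives entry $i+1$ the block $D_i\cup D_{i+1}$ and the credit $d_i+d_{i+1}$. Properties (a) and (b) add up over the two blocks because $W_{i+1}\le W_i\le W_{i-1}$. Property~(c) holds because $d_i+d_{i+1}=a_{i-1}-a_{i+1}\le a_{i+1}\le\kappa_{i+1}$.

\emph{Pop.} Since $I_0$ is infinite and $W_0=\infty$, we have $h\ge1$. By (a), the new top size $N_{I_{h-1}}(W_h)$ lies between $d_h+\kappa_h$ and $2d_h+\kappa_h\le3\kappa_h\le48s$. Thus
\begin{equation}\label{eq:pop}
\text{the clock after the pop is at least }t_h+\kappa_h,
\end{equation}
which by~\eqref{eq:age} is at least its previous value.

\emph{Raising $L$ in the top region.} Line~\ref{line:small}, \Split, and the assignment $L\gets U$ all keep $L\le W_h$, so (a)--(c) persist. The resulting sizes are at most $s+3$, $12s$ and $6s$, respectively.

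\emph{Push.} The clock is unchanged, and the new top size is at most $2s'/M\le s'/4$. The new block is $D=I_h\setminus J$, with credit $d=N_D(L)$ and $s'/2\le d\le s'$. Lemma~\ref{lem:narrow}(i) gives $N_D(U)\le d+s'/2\le2d$, which is~(a). The part $J$ lies within one piece of Lemma~\ref{lem:split}, so $N_D(W_h)\ge4s>2s'\ge2d$, which is~(b). Finally, $\Delta_{I_h}(U)>2s'$ and Lemma~\ref{lem:narrow}(i) give $\Delta_J(U)>s'\ge d$. This proves~(c) and shows that $J$ is infinite.
\end{proof}

The next lemma is where the reserves are used. It holds for every outcome of the random choices.

\begin{lemma}[Reserves pay for returns]\label{lem:amortize}
The sum of $s'$ over all pushes is at most $8y+4s_0$. The sum of $s$ over all iterations is $O(s_0+y)$.
\end{lemma}
\begin{proof}
Cut the execution into \emph{epochs} at the moments when an entry is pushed. Consider an epoch that ends with a push. Let $s_1$ be the top size at its start, let $X$ be the top size just before the push, and let $G$ be the increase of the clock during the epoch. We claim that
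\begin{equation}\label{eq:epoch}
X\le4G+2s_1.
\end{equation}
If the epoch has no pop, then $X=s_1+G$. Otherwise, let $e$ be the last entry popped, with bound $W_e$, capacity $\kappa_e$ and stored value $t_e$. It was already on the stack at the start of the epoch. Let $d^*$ be the total credit of the entries above it at that moment, so that its age was $d^*+s_1$. The blocks of those entries and the top region partition the region of $e$. By~(b) and the monotonicity of the bounds, each such block has at least twice its credit in corners of key at most $W_e$. Therefore
\[
\kappa_e\ge2d^*+s_1 .
\]
By~\eqref{eq:pop}, the clock rises from $t_e+d^*+s_1$ to at least $t_e+\kappa_e$, so $G\ge\kappa_e-d^*-s_1$. The two inequalities give $d^*\le G$ and $\kappa_e\le d^*+s_1+G\le2G+s_1$. After $e$ is popped, the top entry stays the same until the push. Hence $X$ equals $d^*+s_1+G$ plus the credit of $e$ when it was popped. By~(c), that credit is at most $\kappa_e$, and \eqref{eq:epoch} follows.

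The first epoch has $s_1=s_0$. In every later one, $s_1$ is at most a quarter of the preceding $X$. Pushes occur only while $t<s_0+y$, so the values $G$ sum to less than $y$. Summing~\eqref{eq:epoch} over any initial sequence of these epochs gives $\sum X\le4y+2s_0+\frac12\sum X$. This proves the first statement, which also bounds the sum of $s$ over pushes.

Next consider the pops within one epoch. Before a pop that is followed by another, the pruned stack satisfies $a_{h-2}>2a_h$. Two pops therefore more than double the top size, which never decreases within the epoch. So the values of $s$ at the pops of an epoch sum to at most four times the largest of them. That value is at most $X$ if the epoch ends with a push, and less than $s_0+y$ in the last epoch.

Finally, an advance that is not the last iteration raises the clock by at least $s/(QM)$. Indeed, line~\ref{line:small} gains $3$ when $s<QM$, the case $s'\ge2s$ gains at least $s$, and $L\gets U$ gains at least $\lfloor s'/Q\rfloor$. The values of $s$ in these iterations sum to at most $QMy$. The last iteration has $s<s_0+y$.
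\end{proof}

\subsection{The total cost}\label{sec:cost}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:amortize}, the main loop has a bounded number of iterations. When it ends, Lemma~\ref{lem:inv} and~\eqref{eq:age} give
\[
s_0+y\le t\le N_I(L)\le2t\le96(s_0+y).
\]
Lemma~\ref{lem:trim} then returns a key with the required gain.

\emph{Moves outside recursive calls.} Between iterations, the agent waits at the left end of the top region. Pruning takes no moves. A pop scans the new top region, whose size is at most $48s$. Line~\ref{line:small} scans the top region and reads its frontier keys. Together with Lemmas~\ref{lem:split} and~\ref{lem:narrow}(iii), this shows that an iteration makes $O(s)$ expected moves, conditionally on the past. Returning to the left end of $I$ and trimming take $O(s_0+y)$ expected moves. By Lemma~\ref{lem:amortize}, the expected total is at most $C(s_0+y)$ for an absolute constant $C$ that does not depend on $c$.

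\emph{Moves inside recursive calls.} Let $\Phi$ be the sum of the values $\varphi(U)$ over the calls to \Narrow\ made by this invocation. Applying Lemma~\ref{lem:narrow}(ii) conditionally on the past, the recursive calls make at most $(1-\beta)\,c\,\E[\Phi]$ expected moves. We split $\Phi$ into three parts.
\begin{itemize}[itemsep=2pt]
\item In an advance that is not the last iteration, $\varphi(U)$ is at most the increase of the clock. These terms sum to at most $y$.
\item In a push, $\varphi(U)\le Hs'/Q=s'/H^2$. By Lemma~\ref{lem:amortize}, these terms sum to at most $(8y+4s_0)/H^2$.
\item In the last iteration, $\varphi(U)\le s'/H^2\le(s_0+y)/H^2$.
\end{itemize}
Hence $\Phi\le y+(9y+5s_0)/H^2$. Set $c=CH^2$. The expected number of all moves is at most
\[
(1-\beta)cy+\frac{c\,(9y+5s_0)}{H^2}+\frac{c\,(s_0+y)}{H^2}
=c\Big(1-\beta+\frac{10}{H^2}\Big)y+c\,\eta s_0\le c\,(y+\eta s_0).
\]
When $s_0+y\le QM$ there are no recursive calls, so the same argument starts the induction.

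\emph{Memory.} Put $Y=s_0+y$. A pruned stack satisfies $a_{i-1}>2a_{i+1}$ for $0<i<h$, with $a_0=t<Y$ and $a_h=s$. Thus $h\le2\log(Y/s)+1$, and at most one entry is added before the next pruning. During a recursive call, this invocation holds at most $C'(1+\log(Y/s))$ words for an absolute constant $C'$. The call itself has size plus target at most $s'/4\le s/2$. By induction, the total is at most
\[
C'\big(1+\log(Y/s)\big)+C'\big(1+\log(s/2)\big)=C'(1+\log Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
For $n=1$, return $\key(r)$. Otherwise run \Expand\ on $I=[r^-,r^+)$ with $L=\key(r)$ and $y=3(n-1)$. This region has size $2$, and a key of rank $m$ gains exactly $3(m-1)$ in it. The returned key therefore has rank between $n$ and $6n-5$. Proposition~\ref{prop:main} bounds the moves and the memory.
\end{proof}

In the application that motivated~\cite{KSW86}, some vertices are recognized as solutions when visited, and one seeks the solution of least key. If its rank is $N$, best-first search expands $N$ vertices.

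\begin{corollary}[Branch-and-bound]\label{cor:bb}
Without knowing $N$, a Las Vegas algorithm finds the solution of least key with $O(N)$ expected moves and $O(\log N)$ words.
\end{corollary}
\begin{proof}
For $n=1,2,4,\ldots$, obtain a key $\theta$ from Theorem~\ref{thm:approx} and scan $\mathcal S_\theta$. Stop as soon as a skeleton contains a solution, and output its least one. This solution is optimal because the skeleton contains every vertex of smaller key. The process stops with $n<2N$, and the costs form a geometric series.
\end{proof}

\section{Exact Selection}\label{sec:exact}

In this section we prove Theorem~\ref{thm:exact}. Optimality follows from the known lower bound.

\begin{theorem}[Memory-bounded selection~\cite{BDHK24}]\label{thm:lower}
Every randomized algorithm for explorable heap selection that uses $\sigma\ge2$ words makes $\Omega(n\log n/\log\sigma)$ expected moves on some heap.
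\end{theorem}

For the upper bound, one approximate selection turns the problem into selection from a list that can be read repeatedly. The remaining argument is standard~\cite{FR75,MP80}, and we include it for completeness.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We may assume $n\ge4$, so that $\sigma\ge2$, and that $\sigma$ is an integer. Use Theorem~\ref{thm:approx} to find a key $\theta$ of rank between $n$ and $6n$. A scan of $\mathcal S_\theta$, which we call a \emph{pass}, takes $O(n)$ moves. It lists at most $6n$ keys, including the $n$ smallest.

Maintain an open interval of keys that contains the answer, initially $(-\infty,\infty)$. Call the keys of $\mathcal S_\theta$ in this interval \emph{candidates}. A round consists of three passes. The first counts the number $m$ of candidates. The second collects $\sigma$ candidates at independent uniformly random indices. The third computes their ranks. If one has rank $n$, we stop. Otherwise we shrink the interval to the nearest sampled keys on either side of the answer, keeping an old end if no sample lies on that side. A round uses $O(\sigma)$ words.

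A candidate remains only if no sample falls among the $d$ candidates from it to the answer, inclusive. Each value of $d$ occurs at most twice. The expected number of remaining candidates is thus at most
\[
2\sum_{d=1}^{m}\Big(1-\frac dm\Big)^{\sigma}\le\frac{2m}{\sigma+1}\le\frac m{\sqrt\sigma}.
\]
The answer remains a candidate until we stop, so the probability of not having stopped after $j$ rounds is at most $6n\,\sigma^{-j/2}$. Since $\sigma\le n$, the expected number of rounds is $O(\log n/\log\sigma)$. This proves the upper bound, and Theorem~\ref{thm:lower} matches it.
\end{proof}

\section{Conclusion and Discussion}

We determined the randomized complexity of explorable heap selection for every memory bound from $\Theta(\log n)$ words upward. Having to walk costs only a constant factor over random access. The superlinear cost in small memory comes entirely from the last step, which pins down the exact rank among $O(n)$ keys, and branch-and-bound does not need that step. Several questions remain.

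\begin{enumerate}
\item Lemma~\ref{lem:narrow} uses that the heap is fixed before a part is chosen. Is there a superlinear lower bound with unlimited memory for deterministic algorithms, or against an adversary that assigns keys as they are visited? Our results do not rule this out.
\item The randomized algorithm of~\cite{KSW86} uses only $O(\sqrt{\log n})$ words. Can approximate selection be done with $O(n)$ expected moves and $o(\log n)$ words?
\item Our constants are far too large for practical use. A simpler replacement for \Narrow\ might lead to a usable node selection rule.
\item If the $n$ smallest keys lie within depth $D$, how close to $O(n/k+D)$ rounds can a team of $k$ agents come?
\end{enumerate}

\paragraph{AI Disclosure} This paper, including its algorithms and proofs, was produced by an AI system.

\end{document}
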